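\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Real}{\operatorname{Re}}
\begin{document}

\begin{frontmatter}

\title{A nonlinear model with correlated Gaussian noises:
Proof of a stochastic resonance at every frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonlinear system with two correlated Gaussian white noises, in which a
stochastic resonance has been observed numerically, is treated analytically.
For weak signals the resonance is proved to occur at every frequency and for
arbitrarily small correlations of the same sign as the bias. This holds in the
whole range of parameters in which a nontrivial stationary state with a finite
variance exists, in both the Ito and the Stratonovich interpretations. The
initial growth rate of the signal-to-noise ratio is never smaller than in the
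linear system. For strong correlations the position, height and shape of the
resonance are found. A minimum of the variance is also proved, and the
published stationary distribution is corrected.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A system driven by two correlated noises may transmit a signal better when one
of the noises is made stronger. In linear systems this form of the stochastic
resonance \cite{SRreview} can be checked by a direct calculation, because the
equations for the moments close. In nonlinear systems one usually relies on
simulations, or on approximations that require weak noises or slow signals.

Denisov and Horsthemke \cite{denisov} studied a particle with a linear
restoring force and a noise proportional to $|x|^\alpha$, and Vitrenko
\cite{vitrenko} added a second noise. G\'ora \cite{gora} took the noises to be
white and arbitrarily correlated, and included a bias and a signal:
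\begin{equation}\label{langevin}
\dot x=-(a+p\,\xi_1(t))x+|x|^\alpha\bigl(b+q\,\xi_2(t)+A\cos\Omega t\bigr).
\end{equation}
Here $\xi_{1,2}$ are Gaussian white noises of unit intensity with
$\av{\xi_1(t)\xi_2(t')}=c\,\delta(t-t')$. We take $a,p>0$, $q\geqslant0$,
$|c|<1$, $0\leqslant\alpha<1$ and, as in Ref.~\cite{gora}, we call $\xi_2$ the
``additive'' noise. G\'ora reported that for $bc>0$ the variance of $x$ has a
minimum, and the signal-to-noise ratio (SNR) a maximum, as functions of $q$.
Both findings were numerical. The SNR was shown for one frequency and two
values of $\alpha$.

Exact power spectra are known in the linear case, $\alpha=0$
\cite{berdichevsky,linear}. For the related logistic equation the evidence for
the resonance is again numerical \cite{logistic}. For general diffusions,
Dechant \cite{dechant} and Kwon et al.\ \cite{kwon} have recently derived
relations between response and fluctuations at a finite frequency. These bound
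the SNR from above, and so do not decide whether it can increase with the
noise. To our knowledge, the resonance in \eqref{langevin} has not been proved
for any $\alpha>0$.

We will see that for $q>0$ a nontrivial stationary state with a finite
variance exists if and only if
\begin{equation}\label{range}
\alpha<\tfrac12,\ \ 2a>p^2\quad\text{(Ito)},\qquad\qquad
a>p^2\quad\text{(Stratonovich)}.
\end{equation}
Put $\theta=0$ in the Ito and $\theta=\frac12$ in the Stratonovich
interpretation. We treat the signal within the linear response theory
\cite{SRreview,dykman}, in which the ratio of the signal power to the
background is proportional to $A^2R$, where
\begin{equation}\label{Rdef}
R=\frac{|\chi(\Omega)|^2}{S(\Omega)}\,,
\end{equation}
$\chi$ is the susceptibility of $\av{x}$, and $S$ is the Fourier transform of
the stationary covariance of $x$. Our main result is the following.

\textit{Assume \eqref{range} and $b\neq0$. For every $\Omega>0$,}
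\begin{equation}\label{main}
\left.\frac{\partial\ln R}{\partial q}\right|_{q=0^+}
=\frac{c}{bp}\Bigl[2a+\alpha p^2\bigl(2\theta+\Xi\bigr)\Bigr],
\qquad 0\leqslant\Xi\leqslant\frac{2-\alpha}{1-\alpha}\,,
\end{equation}
\textit{where $\Xi$ does not depend on $b$ or $c$. If $bc>0$, then $R$ attains
its global maximum at a finite $q>0$, and this maximum exceeds the value at
$q=0$.}

No assumption of slow driving, weak multiplicative noise or weak nonlinearity
is made. The slope \eqref{main} is at least $2a|c/bp|$ in magnitude, which is
its value in the linear system.

Section~\ref{FP} sets up the Fokker-Planck equation, and
Section~\ref{distributions} deals with its stationary solutions. In
Section~\ref{constructive} we prove that the variance has a minimum, derive
\eqref{main}, and find the shape of the resonance for strong correlations.
Section~\ref{conclusions} sums up and lists what remains open.

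\section{The Fokker-Planck equation}\label{FP}

Let $A=0$ and $n=1/(1-\alpha)$. We use the variable $y=x/|x|^\alpha$ of
Refs.~\cite{denisov,vitrenko,gora}, so that
$x=f(y)=\operatorname{sgn}(y)|y|^n$, and we measure time in units of
$2n^2/p^2$. Define
\begin{gather}
\mu=\frac{2na}{p^2}\,,\quad h=\frac{2nb}{p^2}\,,\quad \kappa=\frac qp\,,\quad
\epsilon=c\kappa\,,\quad \delta=\sqrt{1-c^2}\,\kappa\,,\nonumber\\
\gamma=(1-2\theta)(n-1)\,,\quad \nu=\mu+(1-2\theta)n\,,\quad
\sigma=1-\theta+\frac\mu2\,,\\
Q(y)=y^2-2\epsilon y+\kappa^2=(y-\epsilon)^2+\delta^2\,.\nonumber
\end{gather}
Note that $\gamma+2\sigma=\nu+1$. Primes and $\partial$ denote derivatives
with respect to $y$. By the Ito formula, the generator of $y$ away from the
origin is
\begin{equation}\label{generator}
L=Q\,\partial^2+\Bigl(h-\mu y+\theta Q'-\frac{\gamma Q}{y}\Bigr)\partial
=\frac1w\,\partial\,wQ\,\partial\,,
\end{equation}
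where, for $q>0$,
\begin{equation}\label{weight}
w(y)=|y|^{-\gamma}Q^{-\sigma}
\exp\Bigl(\tau\arctan\frac{y-\epsilon}{\delta}\Bigr),\qquad
\tau=\frac{h-\mu\epsilon}{\delta}\,.
\end{equation}
The Fokker-Planck equation is therefore
$\partial P/\partial t=[wQ(P/w)']'$.

The origin needs separate attention if $q>0$ and $\alpha>0$. In the Ito case
the scale function $\int_0^y dy/(wQ)$ maps the real line onto itself and has a
positive continuous derivative with respect to $x$. It turns $x$ into a
driftless diffusion $Y$ whose noise amplitude is of the order $|Y|^\alpha$ near
zero. We apply the criteria of Feller and of Engelbert and Schmidt
\cite[Sec.~5.5]{karatzas}. The origin is reached with probability one, because
$\int_0 Y^{1-2\alpha}dY<\infty$. It can be left if and only if
$\int_0 Y^{-2\alpha}dY<\infty$. Thus for $\alpha\geqslant\frac12$ every
trajectory is absorbed. The same threshold is well known for the equation
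without drift; see Ref.~\cite{cardona} and the work of Girsanov quoted there.
For $\alpha<\frac12$ we take the solution that spends zero time at the origin,
which is unique in law. In the Stratonovich case we take the solution given by
the linear equation for $y$.

With these choices $L$ is the self-adjoint operator associated with the form
\begin{equation}
\En(F,G)=\av{Q\,\overline{F'}\,G'}\,,\qquad \En(F)=\En(F,F)\,,
\end{equation}
where $\av{\cdot}$ is the average with the normalized weight $w$. We write
$\|F\|^2=\av{|F|^2}$.

The reflection $x\to-x$ changes $(b,c)$ to $(-b,-c)$, so in the proofs we may
assume $b\geqslant0$. A rescaling of $y$ shows that $R$ and the variance $V$
of $x$ obey
\begin{equation}\label{scaling}
R(\lambda b,\lambda q)=\lambda^{-2}R(b,q)\,,\qquad
V(\lambda b,\lambda q)=\lambda^{2n}V(b,q)\,,\qquad\lambda>0\,.
\end{equation}

\section{Stationary distributions}\label{distributions}

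\subsection{No ``additive'' noise}\label{noadd}

Let $q=0$ and $b>0$, and rescale $y$ so that $h=1$. The process lives on $y>0$,
with
\begin{equation}
L_0=y^2\partial^2+\bigl(1-(\nu-1)y\bigr)\partial\,,\qquad
w_0=y^{-\nu-1}e^{-1/y}\,.
\end{equation}
A stationary state therefore exists, contrary to Section~3.2 of
Ref.~\cite{gora}. We have
\begin{equation}\label{powers}
M_s\equiv\av{y^s}_0=\frac{\Gamma(\nu-s)}{\Gamma(\nu)}\,,\qquad
L_0y^s=-\Lambda_sy^s+sy^{s-1}\,,\qquad\Lambda_s=s(\nu-s)\,.
\end{equation}

This is the reciprocal gamma diffusion, whose spectral decomposition is known
\cite{wong,leonenko}. The spectrum of $-L_0$ is simple. It consists of the
eigenvalues $\Lambda_j$, with integer $0\leqslant j<\nu/2$, and of the continuum
$[\nu^2/4,\infty)$. The real eigenfunction belonging to
$\lambda=\nu^2/4-\beta^2$ is
$e_\lambda=y^{\nu/2-\beta}\,\Psi(\beta-\nu/2,1+2\beta;1/y)$, where $\Psi$ is
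Tricomi's function. For real $F,G$ and a positive measure $d\varpi$,
\begin{equation}\label{parseval}
\av{F\,e^{tL_0}G}_0=\int e^{-\lambda t}\av{Fe_\lambda}_0\av{Ge_\lambda}_0\,
d\varpi(\lambda)\,.
\end{equation}
The Laplace integral of $\Psi$ \cite[Eq.~13.10.7]{dlmf} gives, for $s<\nu/2$,
\begin{equation}\label{mellin}
\av{y^se_\lambda}_0=
\frac{\Gamma(\nu/2-s+\beta)\,\Gamma(\nu/2-s-\beta)}{\Gamma(\nu)\,\Gamma(-s)}\,.
\end{equation}
At $\lambda=\Lambda_j$ this equals $(-s)_j\,\Gamma(\nu-s-j)/\Gamma(\nu)$, where
$(\cdot)_j$ is the rising factorial. We will need only the signs of these
coefficients.

\subsection{The general case}\label{general}

For $q>0$ the stationary density of $x$ is proportional to $w\,dy/dx$:
\begin{equation}\label{stationary}
P_{\text{st}}(x)=\frac{N\exp\left[\dfrac{2n(bp-caq)}{\sqrt{1-c^2}\,p^2q}
\arctan\dfrac{py-cq}{\sqrt{1-c^2}\,q}\right]}
{|x|^{2(1-\theta)\alpha}\left(p^2y^2-2cpqy+q^2\right)^{1-\theta+na/p^2}}\,,
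\qquad y=\frac{x}{|x|^\alpha}\,.
\end{equation}
It is normalizable if and only if $\gamma<1$. Since $w$ decays as
$|y|^{-\nu-1}$, the variance is finite if and only if $\nu>2n$. These are the
conditions \eqref{range}, and we assume them from now on.

For $\theta=0$, Eq.~\eqref{stationary} corrects Eq.~(20) of Ref.~\cite{gora},
which lacks the Jacobian $dy/dx\propto|x|^{-\alpha}$ and the factor $n$ in the
exponent. In particular, at $\alpha=7/8$, one of the two values simulated there,
the unforced Ito equation has no stationary state other than $\delta(x)$. The
Stratonovich equation with the same parameters does satisfy \eqref{range}.

The moments, which were integrated numerically in Ref.~\cite{gora}, have a
closed form. Put $c=\cos\varphi$ with $0<\varphi<\pi$, $y=\kappa v$ and
$\zeta=\sigma+i\tau/2$. Then $w$ is proportional to
$|v|^{-\gamma}(1-ve^{-i\varphi})^{-\zeta}(1-ve^{i\varphi})^{-\bar\zeta}$.
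Euler's integral gives
\begin{align}
J(s,\phi)&\equiv\int_0^\infty v^{s-1}(1+ve^{i\phi})^{-\zeta}
(1+ve^{-i\phi})^{-\bar\zeta}\,dv\nonumber\\
&=e^{is\phi}\,\mathrm{B}(s,2\sigma-s)\,
{}_2F_1\bigl(\zeta,s;2\sigma;1-e^{2i\phi}\bigr)\,,\qquad|\phi|<\pi\,,
\end{align}
with ${}_2F_1$ continued analytically in $\phi$ from $\phi=0$. Hence, for
$jn<\nu$ and $s_j=jn+1-\gamma$,
\begin{equation}\label{moments}
\av{x^j}=\kappa^{jn}\,
\frac{J(s_j,\pi-\varphi)+(-1)^jJ(s_j,-\varphi)}
{J(s_0,\pi-\varphi)+J(s_0,-\varphi)}\,.
\end{equation}

\subsection{Weak ``additive'' noise}\label{weak}

Let $b>0$ and again rescale to $h=1$. In these units
\begin{equation}\label{epsq}
\epsilon=c\kappa=\frac{cp}{2nb}\,q\,.
\end{equation}
Put $m=\mu-\gamma$ and $X=(1-my)\partial$. From
$[L_0,\partial]=-2y\partial^2+(\nu-1)\partial$ and
$[L_0,y\partial]=\partial$ we obtain the exact decomposition
\begin{equation}\label{commutator}
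L=L_0+\epsilon\,[L_0,X]+\kappa^2L_2\,,\qquad
L_2=\partial^2-\frac\gamma y\,\partial\,.
\end{equation}
To first order, the ``additive'' noise thus acts as an affine change of the
variable $y$. The limit $\kappa\to0$ is singular, however, because for any
$\kappa>0$ the particle visits the whole line. We now show that these visits
can be neglected.

Let $\Phi(y)=\int_y^\infty dy/Q$, and change the constant factor in
\eqref{weight} so that
$w=|y|^{-\gamma}Q^{-\sigma}e^{-(1-\mu\epsilon)\Phi}$. For small $\kappa$ and
$y\leqslant2\kappa^{1/4}$ we have $\Phi\geqslant\kappa^{-1/4}/3$. Also
$Q\geqslant(1-|c|)(y^2+\kappa^2)$ everywhere. Therefore, for $r<\nu$,
\begin{equation}\label{negligible}
\int_{-\infty}^{2\kappa^{1/4}}(1+|y|)^r\,w\,dy
=O\bigl(\kappa^{-2\sigma}e^{-\kappa^{-1/4}/4}\bigr)\,,
\end{equation}
which is smaller than any power of $\kappa$. For $y\geqslant\kappa^{1/4}$ we use
$\Phi=1/y+\epsilon/y^2+O(\kappa^2/y^3)$ and
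$\ln Q=2\ln y-2\epsilon/y+O(\kappa^2/y^2)$. Uniformly in this region,
\begin{equation}
w=w_0\Bigl[1+\epsilon\,\ell+O\bigl(\kappa^2(1+y^{-4})\bigr)\Bigr],\qquad
\ell=\frac{\nu+1+m}{y}-\frac1{y^2}\,.
\end{equation}

We say that a smooth function $F$ on $y>0$ is \textit{of order $r$} if every
derivative $F^{(j)}$, $j\geqslant0$, is $O(y^{r-j})$ at infinity and is bounded
by a power of $1/y$ near zero. For $r<\nu$, an integration by parts gives
$\av{XF}_0=\av{(\ell-m\nu)F}_0$, and $F=1$ shows that $\av{\ell}_0=m\nu$.
Consequently
\begin{equation}\label{expansion}
\av{F}=\av{F}_0+\epsilon\av{XF}_0+O(\kappa^2)\,.
\end{equation}
By \eqref{negligible}, on the left-hand side $F$ may be replaced for
$y\leqslant2\kappa^{1/4}$ by any function bounded by $(1+|y|)^r$ times a power
of $1/\kappa$. Such a replacement is always understood.

\subsection{Strongly correlated noises}\label{strong}

We return to a general $h$ and take $q>0$. Put
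\begin{equation}
\eta=y-\epsilon\,,\quad\Delta=\frac ba-\epsilon\,,\quad
D^2=\Delta^2+\delta^2=Q(b/a)\,,\quad\mu_1=\mu-2\theta=2\sigma-2\,.
\end{equation}
Conditions \eqref{range} imply $\mu_1>1$, that is, $\sigma>\frac32$. Write
$w\propto|y|^{-\gamma}g(\eta)$ with $\int g\,d\eta=1$. The density $g$ is
stationary for the generator $Q\partial^2+(\mu\Delta-\mu_1\eta)\partial$.
Applying this generator to $\eta$ and $\eta^2$, we find
\begin{equation}\label{Qbar}
\bar Q\equiv\int Qg\,d\eta=\frac{\mu_1}{\mu_1-1}
\Bigl[\delta^2+\Bigl(\frac{\mu\Delta}{\mu_1}\Bigr)^2\Bigr].
\end{equation}

We need bounds on $g$ that are uniform in $b$, $c$ and $q$. Below, $C$ denotes
constants that depend only on $n$, $\mu$ and $\theta$. Suppose that
$\Delta\geqslant0$; otherwise reflect $\eta$. Then
$g\propto Q^{-\sigma}e^{-\mu\Delta\Phi}$, and
$\Phi\geqslant\int_{|\eta|}^\infty v(v^2+\delta^2)^{-3/2}dv=Q^{-1/2}$. It
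follows that
\[
Q^{-k}e^{-\mu\Delta\Phi}\leqslant C(Q+\Delta^2)^{-k}=C(\eta^2+D^2)^{-k}\,,
\qquad k=\sigma,\ \sigma+1\,.
\]
On the interval $D\leqslant\eta\leqslant2D$ we have $\Delta\Phi\leqslant1$ and
$Q\leqslant5D^2$. The normalizing integral is thus comparable to
$D^{1-2\sigma}$. Hence $g\geqslant1/(CD)$ on that interval, and everywhere
\begin{equation}\label{envelope}
g\leqslant\frac{CD^{2\sigma-1}}{(\eta^2+D^2)^{\sigma}}\,,\qquad
\frac gQ\leqslant\frac{CD^{2\sigma-1}}{(\eta^2+D^2)^{\sigma+1}}\,.
\end{equation}
The lower bound gives
$\int|y|^{-\gamma}g\,d\eta\geqslant(D+|\epsilon|)^{-\gamma}/C$. We combine it
with the second bound in \eqref{envelope} and with the elementary inequality
$\int|v+v_0|^{-\gamma}(1+v^2)^{-1}dv\leqslant C(1+|v_0|)^{-\gamma}$. The result
is
\begin{equation}\label{invQ}
\av{1/Q}\leqslant C/D^2\,.
\end{equation}

Now rescale to $b/a=1$ and let $D\to0$, so that $\epsilon\to1$. By
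\eqref{envelope}, the region $|\eta|>D^{1/2}$ contributes $o(1)$ to $\int g$
and $O(D^{\sigma+1/2})=o(D^2)$ to $\int Qg$, with or without the factor
$|y|^{-\gamma}$. In the remaining region this factor tends to one. Thus the
distribution concentrates at $\eta=0$, and
\begin{equation}\label{concentration}
\av{Q}=\bar Q\,(1+o(1))\,,\qquad\av{F}=o(D^2)\,.
\end{equation}
The second relation holds for every $F$ that is $O(Q^2)$ for
$|\eta|\leqslant\frac14$ and $O(1+|y|^{2n})$ elsewhere. Indeed, since $\nu>2n$,
\eqref{envelope} gives $\av{F}=O(D^{\min(4,2\sigma-1)}|\ln D|)$.

\section{Constructive effects of correlations}\label{constructive}

\subsection{Nonmonotonic behaviour of the variance}

From \eqref{powers}, $\av{Xy^s}_0=s(\nu-m-s)M_s$, and
$\nu-m=(1-2\theta)(2n-1)$. We apply \eqref{expansion} with $s=n$ and $s=2n$, and
use \eqref{epsq}. For $b\neq0$,
\begin{equation}\label{varslope}
\left.\frac{\partial\ln V}{\partial q}\right|_{q=0^+}
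=-\frac{cp}{b}\left[n+\frac{nM_{2n}}{M_{2n}-M_n^2}-(1-2\theta)(2n-1)\right].
\end{equation}
The second term in the bracket exceeds $n$, so the bracket exceeds one. The
variance is continuous in $q$, and by \eqref{scaling}
$V=q^{2n}V(b/q,1)\to\infty$ as $q\to\infty$. Therefore \textit{for every
$bc>0$ the variance attains its global minimum at a finite $q>0$.}

In the Ito case a minimum can also appear without correlations. Let
$\alpha\uparrow\frac12$ with $b\neq0$ and the other parameters fixed. For any
$q>0$ the denominator of \eqref{moments} diverges, because $s_0\to0$, and so
$V\to0$. At $q=0$ the variance has a positive limit. Hence, for any given $c$,
there is a minimum at some $q>0$ once $\alpha$ is close enough to $\frac12$.
This minimum is caused by localization at the origin.

\subsection{Stochastic resonance}\label{SR}

Let $\omega=2n^2\Omega/p^2>0$, $z=i\omega$ and $u=(z-L)^{-1}f$. The signal adds
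$(2nA/p^2)\cos(\omega t)\,\partial$ to the generator, so
$\chi=(2n/p^2)\av{u'}$. The background is
$S=(4n^2/p^2)\Real\av{fu}$, and $f=(z-L)u$ gives $\Real\av{fu}=\En(u)$. Thus
\begin{equation}\label{Rformula}
R=\frac{|\av{u'}|^2}{p^2\,\En(u)}\leqslant\frac{\av{1/Q}}{p^2}
\leqslant\frac1{(1-c^2)q^2}\,.
\end{equation}
The expression for $S$ and the Cauchy-Schwarz bound in \eqref{Rformula} are
one-dimensional cases of the relations in Refs.~\cite{dechant,kwon}.

We will approximate $u$ by trial functions $U$. If $E=(z-L)U-f$ is the
residual, then $U-u=(z-L)^{-1}E$. The spectral theorem and the Cauchy-Schwarz
inequality give
\begin{equation}\label{error}
\En(U-u)\leqslant\frac{\En(E)}{\omega^2}\,,\qquad
|\av{U'-u'}|^2\leqslant\av{1/Q}\frac{\En(E)}{\omega^2}\,.
\end{equation}

The proof of \eqref{main} has three steps. We express the slope of $R$ through
the dynamics at $q=0$, we bound the susceptibility at $q=0$, and we combine the
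two. We use the units of Subsection~\ref{weak}.

\subsubsection{The slope at $q=0$}

First we check that $u_0=(z-L_0)^{-1}f$ is of order $n$. For $q=0$ the
trajectories are $y_t=G_ty+I_t$. Here $G_t=\exp(\sqrt2\,W_t-\nu t)$, $W$ is a
Wiener process, and $I_t=\int_0^tG_tG_{t'}^{-1}dt'>0$. We have
$\mathbb{E}G_t^n=e^{-\Lambda_nt}$, and a comparison with the stationary process
gives $\mathbb{E}I_t^n\leqslant M_n$. The derivative $\partial^je^{tL_0}f$ is a
constant multiple of $\mathbb{E}[G_t^j(G_ty+I_t)^{n-j}]$. For $j\geqslant n$
this expectation is at most $y^{n-j}e^{-\Lambda_nt}$. For $1\leqslant j<n$ it is
$O((1+y^{n-j})e^{-j\Lambda_nt/n})$ by H\"older's inequality. Integration over
$t$ proves the claim.

By \eqref{powers}, the function
\begin{equation}\label{vdef}
v_0=(z+\Lambda_n-mn)\,u_0-f
\end{equation}
satisfies $(z-L_0)v_0=Xf$. Hence $u_1=v_0-Xu_0$ is of order $n$ and satisfies
$(z-L_0)u_1=[L_0,X]u_0$. We take
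\[
U=\psi(y/\kappa^{1/4})\,(u_0+\epsilon u_1)\,,
\]
where $\psi$ is smooth, vanishes below $1$ and equals one above $2$. This
function is in the domain of $L$, since it vanishes near the origin and
$2n<\nu$. By \eqref{commutator}, for $y\geqslant2\kappa^{1/4}$,
\[
E=-\epsilon^2[L_0,X]u_1-\kappa^2L_2(u_0+\epsilon u_1)\,.
\]
The rest of the line is negligible by \eqref{negligible}. Therefore
$\En(E)=O(\kappa^4)$, while $\av{1/Q}$ is bounded by \eqref{invQ}. In view of
\eqref{error}, we may replace $u$ by $U$ in $\av{u'}$ and $\En(u)$ with an
error $O(\kappa^2)$.

We now apply \eqref{expansion} to $U'$ and to $Q|U'|^2$. The terms containing
$X$ simplify by the identities
\begin{gather*}
X(u_0')-(Xu_0)'=mu_0'\,,\\
X\bigl(y^2|u_0'|^2\bigr)=2y|u_0'|^2
+2y^2\Real\bigl[\overline{u_0'}\,(Xu_0)'\bigr]\,,
\end{gather*}
and we are left with
\begin{subequations}
\begin{align}
\av{u'}&=\av{u_0'}_0+\epsilon\av{v_0'+mu_0'}_0+O(\kappa^2)\,,\\
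\En(u)&=\En_0(u_0)+2\epsilon\Real\En_0(u_0,v_0)+O(\kappa^2)\,.
\end{align}
\end{subequations}
The term of \eqref{vdef} proportional to $u_0$ cancels in the ratio
\eqref{Rformula}. Moreover, $f=(i\omega-L_0)u_0$ gives
$\Real\En_0(u_0,f)=\|L_0u_0\|_0^2$. We show below that $\av{u_0'}_0\neq0$. Thus
$R=R|_{q=0}\,[1+2\epsilon\Sigma+O(\kappa^2)]$, where
\begin{equation}\label{Sigma}
\Sigma=m+\frac{\|L_0u_0\|_0^2}{\En_0(u_0)}
-\Real\frac{\av{f'}_0}{\av{u_0'}_0}\,.
\end{equation}

\subsubsection{A bound on the inverse susceptibility}

The sign of $\Sigma$ depends on the last term of \eqref{Sigma}. To control it at
all frequencies, we let the power of $y$ vary. For $1\leqslant s<\nu/2$ and
$\Real z\geqslant0$ define
\begin{equation}
K_s(t)=\frac{\av{\partial\,e^{tL_0}y^s}_0}{sM_{s-1}}\,,\qquad
k_s(z)=\int_0^\infty e^{-zt}K_s(t)\,dt\,.
\end{equation}
Then $K_s(0)=1$ and $k_n(i\omega)=\av{u_0'}_0/\av{f'}_0$. We claim that
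\textit{$k_s$ has no zeros for $\Real z\geqslant0$, and}
\begin{equation}\label{disc}
\frac1{k_s(z)}=z+\nu-2s+1+\rho_s(z)\,,\qquad|\rho_s(z)|\leqslant s-1\,.
\end{equation}
For $s=1$ this is clear, since $K_1=e^{-\Lambda_1t}$.

Let $1<s<2$. An integration by parts gives $\av{F'}_0=\av{(L_0y^{-1})F}_0$, and
so by \eqref{parseval}
\begin{equation}\label{Kspectral}
sM_{s-1}K_s(t)=-\int\lambda e^{-\lambda t}
\av{y^{-1}e_\lambda}_0\av{y^se_\lambda}_0\,d\varpi(\lambda)\,.
\end{equation}
By \eqref{mellin}, $\av{y^{-1}e_\lambda}_0$ is positive on the whole spectrum.
The coefficient $\av{y^se_\lambda}_0$ is negative at $\lambda=\Lambda_1$. It is
positive on the spectrum above $\Lambda_1$, because $(-s)_j>0$ for
$j\geqslant2$ and $\Gamma(-s)>0$. Hence $K_s$ is a multiple of
$e^{-\Lambda_1t}$ minus $\int_{\lambda>\Lambda_1}e^{-\lambda t}d\varsigma$, where
$d\varsigma$ is a positive measure. Using $K_s(0)=1$ and writing
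$v=z+\Lambda_1$, we obtain
\begin{equation}
k_s=\frac{1+H}{v}\,,\qquad
H(v)=\int\frac{(\lambda-\Lambda_1)\,d\varsigma(\lambda)}{v+\lambda-\Lambda_1}\,.
\end{equation}
Since $\Real H>0$, $k_s$ does not vanish. From \eqref{powers},
$\dot K_s(0)=\Lambda_{s-1}-\Lambda_s$, so that
$\int(\lambda-\Lambda_1)\,d\varsigma=\dot K_s(0)+\Lambda_1=2(s-1)$. It follows
that
\begin{equation}
\rho_s=T(\infty)-T(v)\,,\qquad
T(v)=\Bigl[\frac1v+\frac1{vH(v)}\Bigr]^{-1},\qquad T(\infty)=2(s-1)\,.
\end{equation}

Recall that a complete Bernstein function has the form
$c_0+c_1v+\int v(v+r)^{-1}d\varsigma_1(r)$, with $c_0,c_1\geqslant0$ and a
positive measure on $r>0$. A Stieltjes function is such a function divided by
$v$. A nonzero function is complete Bernstein if and only if its reciprocal is
Stieltjes \cite[Thm.~7.3]{schilling}. Now $vH$ is complete Bernstein, so $1/T$
is a sum of two Stieltjes functions, and $T$ is complete Bernstein. As $T$ is
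bounded, $\rho_s=\int r(v+r)^{-1}d\varsigma_1(r)$. Therefore
$|\rho_s(z)|\leqslant\rho_s(0)$ for $\Real z\geqslant0$. Finally, the time
integral of \eqref{Kspectral} equals $M_{-1}M_s-M_{s-1}=sM_s$. Thus
$k_s(0)=1/(\nu-s)$ and $\rho_s(0)=s-1$. This proves \eqref{disc} for $s<2$.

For $s\geqslant2$ we use induction in steps of one. From \eqref{powers},
$\dot K_s=-\Lambda_sK_s+\Lambda_{s-1}K_{s-1}$. With $Z=\rho_{s-1}+2$, this reads
\begin{equation}
(z+\Lambda_s)k_s=1+\Lambda_{s-1}k_{s-1}=(z+\Lambda_s+Z)k_{s-1}\,.
\end{equation}
By hypothesis $|Z-2|\leqslant s-2$, so $\Lambda_s+\Real Z\geqslant s^2+4-s>0$.
Hence $k_s\neq0$, and
\begin{equation}\label{recursion}
\rho_s=\frac{(s-1)(\nu-s+1)\,Z}{z+\Lambda_s+Z}\,.
\end{equation}
The hypothesis is equivalent to $|Z|^2\leqslant s^2-4(s-\Real Z)$, which implies
$|Z|\leqslant s-2(s-\Real Z)/s$. Since $\Real Z\leqslant s$ and
$2(\nu-s+1)\geqslant s$,
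\[
(\nu-s+1)|Z|\leqslant s(\nu-s+1)-(s-\Real Z)=\Lambda_s+\Real Z
\leqslant|z+\Lambda_s+Z|\,.
\]
With \eqref{recursion}, this completes the proof of \eqref{disc}.

\subsubsection{Existence of the maximum}

The second term of \eqref{Sigma} is the mean value of $\lambda$ with the weight
$\lambda(\lambda^2+\omega^2)^{-1}\av{fe_\lambda}_0^2\,d\varpi$. It is at least
$\Lambda_1$. It can only increase if the decreasing factor
$(\lambda^2+\omega^2)^{-1}$ is removed from the weight. Using \eqref{powers},
\begin{equation}
\nu-1\leqslant\frac{\|L_0u_0\|_0^2}{\En_0(u_0)}
\leqslant\frac{\|L_0f\|_0^2}{\En_0(f)}=\nu-1+(n-1)^2\,.
\end{equation}
By \eqref{disc}, $\nu-3n+2\leqslant\Real[1/k_n(i\omega)]\leqslant\nu-n$. Since
$m+n-1=\mu+2\theta(n-1)$, we conclude that
\begin{equation}
\Sigma=\mu+(n-1)(2\theta+\Xi)\,,\qquad0\leqslant\Xi\leqslant n+1\,.
\end{equation}
By \eqref{epsq}, $\partial\ln R/\partial q=cp\Sigma/(nb)$ at $q=0^+$. This is
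Eq.~\eqref{main}.

The ratio $R$ is also continuous for $q>0$. To see this, rescale to $\kappa=1$.
Then $Q$ is fixed, and a small change of $h$ multiplies $w$ by a function
uniformly close to one. The function $u$ solves
$i\omega\av{\bar Fu}+\En(F,u)=\av{\bar Ff}$ for all $F$. The form on the left is
coercive in the norm $(\|F\|^2+\En(F))^{1/2}$, so by the Lax-Milgram lemma $u$
depends continuously on $h$ in that norm.

For $bc>0$ we have shown that $R$ is continuous for $q\geqslant0$, increases at
$q=0$, and tends to zero as $q\to\infty$ by \eqref{Rformula}. It therefore has a
global maximum at a finite $q>0$, and the main result is proved.

For $bc<0$ a weak ``additive'' noise lowers the SNR at every frequency. For
$b=0$, Eq.~\eqref{scaling} gives $R\propto q^{-2}$ and there is no resonance.
The bounds in \eqref{main} can be quite tight. For the Ito parameters
$\alpha=1/8$, $a=5/4$, $b=p=1$ of Ref.~\cite{gora}, the slope lies between
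$2.5\,c$ and $2.77\,c$, whatever the frequency.

\subsection{Shape of the resonance and tuning of the bias}\label{shape}

Equations \eqref{Rformula} and \eqref{invQ} give a bound that holds for all $b$,
$c$, $\Omega$ and $q>0$:
\begin{equation}\label{global}
R\leqslant\frac{C}{p^2D^2}=\frac{C}{(1-c^2)q^2+(bp/a-cq)^2}\,.
\end{equation}
We now show that it has the right order where it is large, and we find the
constant there.

As in Subsection~\ref{strong}, let $b/a=1$ and $D\to0$. Take
$U=f'(\epsilon)\psi_1(\eta)/(z+\mu_1)$, where $\psi_1$ is smooth, equals $\eta$
for $|\eta|\leqslant\frac14$, and vanishes for $|\eta|\geqslant\frac12$. Since
$L\eta=\mu\Delta-\mu_1\eta-\gamma Q/y$, for $|\eta|\leqslant\frac14$ the
residual satisfies
\[
E'=f'(\epsilon)-f'(y)+\frac{\gamma f'(\epsilon)}{z+\mu_1}
\Bigl(\frac Qy\Bigr)'=O\bigl(\sqrt Q\bigr)\,.
\]
Elsewhere $E'=O(1+|y|^{n-1})$. Both estimates are uniform in $\omega$, and
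\eqref{concentration} gives $\En(E)=o(D^2)$. From \eqref{error}, \eqref{invQ}
and \eqref{concentration} we then obtain
\[
\av{u'}=\frac{f'(\epsilon)}{z+\mu_1}\,(1+o(1))\,,\qquad
\En(u)=\Bigl|\frac{f'(\epsilon)}{z+\mu_1}\Bigr|^2\bar Q\,(1+o(1))\,,
\]
uniformly for $\omega$ bounded away from zero. We insert \eqref{Qbar} and undo
the rescaling. \textit{As $aD/|b|\to0$, uniformly for
$\Omega\geqslant\Omega_0>0$,}
\begin{equation}\label{lorentz}
R=\frac{(1-1/\mu_1)\,(1+o(1))}{(1-c^2)q^2+(\mu/\mu_1)^2\,(bp/a-cq)^2}\,,\qquad
\mu_1=\frac{2a}{(1-\alpha)p^2}-2\theta\,.
\end{equation}
The line is Lorentzian and, to leading order, independent of the frequency.

Let $c\to\operatorname{sgn}b$ with $b\neq0$ fixed. By \eqref{lorentz}, $R$ is of
the order $1/(1-c^2)$ at $q=|b|p/a$. By \eqref{global}, every global maximum
then has $D^2=O(1-c^2)$, and so it lies where \eqref{lorentz} is valid. Its
position and height are therefore
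\begin{equation}\label{peak}
q_{\max}=\frac{|b|p}{a}+o\bigl(\sqrt{1-c^2}\bigr)\,,\qquad
R_{\max}=\Bigl(1-\frac1{\mu_1}\Bigr)\frac{a^2\,(1+o(1))}{(1-c^2)\,b^2p^2}\,.
\end{equation}
For $bc\leqslant0$ no such peak can form, since \eqref{global} gives
$R\leqslant C/(q^2+b^2p^2/a^2)$.

It was proposed in Ref.~\cite{gora} to improve the transmission by tuning the
bias instead of the noise. For fixed $q>0$, $R$ is continuous in $b$ and by
\eqref{global} vanishes as $|b|\to\infty$, so an optimal bias exists. The
argument that led to \eqref{peak} locates it, for $|c|\to1$, at
\begin{equation}
b_{\max}=\frac{caq}{p}+o\bigl(\sqrt{1-c^2}\bigr)\,.
\end{equation}
G\'ora singled out the condition $bp=caq$ because it removes the exponential
factor from the stationary distribution. For strong correlations it is thus also
the condition for the best transmission.

\section{Conclusions}\label{conclusions}

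We have proved that the nonlinear system \eqref{langevin} has a minimum of the
variance and, for weak signals, a stochastic resonance whenever the bias and the
correlation coefficient have the same sign. These effects had been seen
numerically for selected parameters \cite{gora} and derived analytically in the
linear case \cite{linear}. They hold throughout the range \eqref{range}, and the
resonance occurs at every frequency. The range cannot be enlarged: outside it
either the particle is absorbed or its variance is infinite.

The proof rests on two facts. A weak correlated noise acts, to first order, as
an affine change of variable. The inverse susceptibility of the remaining
one-noise problem, after the term $i\omega$ is subtracted, stays in the fixed
disc \eqref{disc}. For strong correlations we have also obtained the shape of
the resonance and the optimal noise level and bias.

Our statements on the SNR concern the leading order in the amplitude of the
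signal, and they do not cover the finite amplitude $A=1$ simulated in
Ref.~\cite{gora}. We have not shown that the maximum is unique, nor that the SNR
decreases for all $q$ when $bc\leqslant0$ and $b\neq0$.

\end{document}
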